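\documentclass[11pt, oneside]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand\Ex{{\mathbb E}}
\newcommand\Prob{{\mathbb P}}
\newcommand\Normal{{\mathcal N}}
\newcommand\cA{{\mathcal A}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cG{{\mathcal G}}
\newcommand\cP{{\mathcal P}}
\newcommand\R{{\mathbb R}}
\newcommand\fX{{\mathfrak X}}
\newcommand\dto{\overset{d}{\to }}
\newcommand\one{{\bf 1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of a central limit theorem\\ in stochastic geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

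\begin{abstract}
We give a short proof of Trinh's central limit theorem for strongly stabilizing functionals on non-homogeneous Poisson point processes, in which one covariance identity yields both the limiting variance and the Gaussian limit. As a by-product, the locally bounded moments condition is removed, and the intensity function only has to be integrable.
\end{abstract}

\section{Introduction}

This paper gives a short, self-contained proof of the central limit theorem (CLT) of Trinh \cite[Theorem~3.2]{Trinh} for general functionals on non-homogeneous Poisson point processes. The homogeneous CLT, which defines the limiting variance in that theorem, comes out of the same argument.

A functional is a measurable function $H$ of finite subsets $\fX \subset \R^d$, and its add one cost at $y$ is
\[
	D_yH(\fX) = H(\fX \cup \{y\}) - H(\fX).
\]
Throughout, $H$ is real-valued and translation-invariant, that is, $H(y + \fX) = H(\fX)$. Given an integrable function $f \colon \R^d \to [0,\infty)$, let $\tilde\cP_n$ be a Poisson point process with intensity function $f(y/n^{1/d})$. The result to be proved is
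\begin{equation}\label{CLT}
	\frac{\Var[H(\tilde\cP_n)]}{n} \to \sigma^2, \qquad
	\frac{H(\tilde\cP_n) - \Ex[H(\tilde\cP_n)]}{\sqrt n} \dto \Normal(0, \sigma^2),
\end{equation}
where $\sigma^2 = \int \hat\sigma^2(f(x))\,dx$ and $\hat\sigma^2(\lambda)$ is the limiting variance for a homogeneous process of density $\lambda$. The hypotheses are that the add one cost is strongly stabilizing on homogeneous processes and has bounded moments of some order $p > 2$. In \cite{Trinh} it is also assumed that $f$ is bounded with compact support, and that $H$ itself has locally bounded moments of order greater than two. We need neither assumption.

We first recall the earlier proofs. Penrose and Yukich \cite{PY} treated the homogeneous case, with $p = 4$, by the martingale CLT. Trinh cuts space into blocks of volume $L$ and applies a CLT for independent summands to the blocks. He controls the error by the Poincar\'e inequality, treating the interior of each block and a boundary layer of width $t$ separately, and then sends $n$, $L$ and $t$ to infinity in turn. This is done once in the homogeneous case and again in the general case. Can and Trinh \cite{CT} later computed $\hat\sigma^2(\lambda)$ from an exact variance formula, but kept the blocks for the CLT.

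Our proof has no blocks and invokes no other CLT. Let $Y_n$ be the normalized variable in \eqref{CLT} and $\varphi_n$ its characteristic function. A covariance identity writes $\varphi_n'(t)$ as an integral over space. At a fixed point, the integrand is the expectation of $e^{itY_n}$ times an expression in two add one costs. These costs converge, by stabilization. Their limits are asymptotically independent of $Y_n$, because a bounded region has a vanishing influence on $Y_n$. Dominated convergence then gives $\varphi_n'(t) + \sigma^2 t \varphi_n(t) \to 0$, and the CLT follows.

The tools are known. Proving a CLT through this differential equation is the method of Stein and Tikhomirov \cite{Tikhomirov}. It was combined with integration by parts in \cite{NO} on Gaussian space and in \cite{Herry} on Poisson space; see also \cite{PSTU}. The closest work in method is that of Lachi\`eze-Rey, Peccati and Yang \cite{LPY}, who use the Malliavin--Stein method to obtain rates of convergence for stabilizing functionals. They assume $p > 4$ and estimate integrals over pairs of points. The simplification here is to pass to the limit at one point at a time, which requires only uniform integrability but gives no rate. The use of Lebesgue points and Fatou's lemma in Section~3.2 is taken from \cite{Trinh}.

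Section~2 contains two lemmas on Poisson point processes and a criterion for \eqref{CLT}. In Section~3 the criterion is checked for homogeneous and then for non-homogeneous processes.

\section{Probabilistic ingredients}

\subsection{Poisson point processes}

All processes are built from one Poisson point process $\Phi$ of density $1$ on $\R^d \times [0,\infty)$. For a locally integrable function $g \ge 0$ and $s \in [0,1]$, put
\[
	\cP^s(g) = \{y : (y,u) \in \Phi \text{ for some $u$ with } s\,g(y) \le u < (s+1)g(y)\},
\]
and $\cP(g) = \cP^0(g)$. Each $\cP^s(g)$ is a Poisson point process with intensity function $g$, and $\cP^1(g)$ is independent of $\cP^0(g)$. Over a bounded Borel set $B$, the regions defining $\cP^s(g)$ and $\cP^s(h)$ differ by a set of volume at most $3\int_B |g-h|$. Hence
\begin{equation}\label{coupling}
	\Prob\big(\cP^s(g)|_B \ne \cP^s(h)|_B\big) \le 3 \int_B |g(y) - h(y)|\,dy.
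\end{equation}

The first lemma is a standard covariance identity; see \cite[Chapter~20]{LP-book}, and \cite[Theorem~1.5]{LP} for a variant. We include the usual interpolation proof. For complex variables, $\Cov[X,Y]$ means $\Ex[XY] - \Ex[X]\Ex[Y]$.

\begin{lemma}\label{lem:cov}
Let $g \ge 0$ be integrable, and write $\cP^s = \cP^s(g)$ and $\mu(dy) = g(y)dy$. Let $F, G$ be complex-valued functionals such that $\int \Ex[|D_yF(\cP^0)|^2 + |D_yG(\cP^0)|^2]\,\mu(dy) < \infty$. Then $F(\cP^0)$ and $G(\cP^0)$ are square integrable, and
\begin{equation}\label{cov}
	\Cov[F(\cP^0), G(\cP^0)] = \int_0^1\!\! \int \Ex[D_yF(\cP^s)\, D_yG(\cP^0)]\,\mu(dy)\,ds.
\end{equation}
In particular, by the Cauchy--Schwarz inequality, the Poincar\'e inequality holds:
\begin{equation}\label{Poincare}
	\Ex\big[|F(\cP^0) - \Ex[F(\cP^0)]|^2\big] \le \int \Ex[|D_yF(\cP^0)|^2]\,\mu(dy).
\end{equation}
\end{lemma}

\begin{proof}
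We may take $F, G$ real. Suppose first that they are bounded. Termwise differentiation of
\[
	\Ex[F(\cP(ag))] = e^{-a\mu(\R^d)} \sum_{k \ge 0} \frac{a^k}{k!} \int F(\{y_1, \dots, y_k\})\,d\mu^k
\]
gives $\frac{d}{da}\Ex[F(\cP(ag))] = \int \Ex[D_yF(\cP(ag))]\,\mu(dy)$. Let $\cA, \cB, \cC$ be independent Poisson point processes with intensity functions $ag, bg, cg$, and let $\Psi(a,b,c) = \Ex[F(\cA \cup \cC)\,G(\cB \cup \cC)]$. The same expansion, in three variables, shows that $\Psi$ is smooth and that each partial derivative is obtained by adding a point to the corresponding process. Since $D_y(FG) = G\,D_yF + F\,D_yG + D_yF\,D_yG$, we get
\[
	(\partial_c - \partial_a - \partial_b)\Psi = \int \Ex[D_yF(\cA \cup \cC)\,D_yG(\cB \cup \cC)]\,\mu(dy).
\]
At $(a,b,c) = (s,s,1-s)$, the pair $(\cA \cup \cC, \cB \cup \cC)$ has the law of $(\cP^s, \cP^0)$. Integrating over $s$ gives \eqref{cov}, whose left side is $\Psi(0,0,1) - \Psi(1,1,0)$.

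In general, let $F_k$ and $G_k$ be the truncations at $\pm k$, and note that $|D_yF_k| \le |D_yF|$. By the bounded case of \eqref{Poincare}, $\Ex[|F_k(\cP^0) - F_k(\cP^1)|^2]$ is bounded in $k$. Fatou's lemma gives $F(\cP^0) - F(\cP^1) \in L^2$, so $F(\cP^0) \in L^2$ by independence. The same holds for $G$, and \eqref{cov} passes from $F_k, G_k$ to $F, G$ by dominated convergence.
\end{proof}

The second lemma says that variables with small local add one costs are mixing in the sense of R\'enyi \cite{Renyi}.

\begin{lemma}\label{lem:mixing}
Let $Z_n = G_n(\cP(g_n))$, where the $g_n \ge 0$ are integrable and the $G_n$ are functionals with $|G_n| \le 1$. Suppose that for every ball $B$,
\begin{equation}\label{influence}
	\int_B \Ex[|D_yG_n(\cP(g_n))|^2]\,g_n(y)\,dy \to 0.
\end{equation}
Then $\Cov[U, Z_n] \to 0$ for every integrable function $U$ of $\Phi$.
\end{lemma}

\begin{proof}
Since $|\Cov[U, Z_n]| \le 2\Ex[|U|]$, it suffices to treat a class of $U$ that is dense in $L^1$. So let $U$ be bounded and determined by the points of $\Phi$ above a ball $B$. Let $\cG$ be the $\sigma$-field generated by the other points. As $U$ is independent of $\cG$,
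\[
	\Cov[U, Z_n] = \Ex\big[U\,(Z_n - \Ex[Z_n \mid \cG])\big].
\]
Given $\cG$, the variable $Z_n$ is a functional of the Poisson point process $\cP(g_n)|_B$. Applying \eqref{Poincare} conditionally, we see that $\Ex[|Z_n - \Ex[Z_n \mid \cG]|^2]$ is at most the integral in \eqref{influence}, which tends to zero.
\end{proof}

\subsection{A criterion for the CLT}

Fix an integrable function $f \ge 0$ and let $S = \{f > 0\}$. Here $n$ may run through any sequence of positive numbers tending to infinity. Define
\[
	f_{n,x}(y) = f(x + n^{-1/d}y), \qquad \xi^s_{n,x} = D_0H(\cP^s(f_{n,x})),
\]
and take $\tilde\cP_n = \cP(f_{n,0})$. Since the law of $\Phi$ is invariant under shifts of $\R^d$,
\begin{equation}\label{shift}
	\big(\cP^s(f_{n,x}) - y\big)_{s \in [0,1]} \overset{d}{=} \big(\cP^s(f_{n,\,x + n^{-1/d}y})\big)_{s \in [0,1]}.
\end{equation}
Thus $\xi^s_{n,x}$ has the law of the cost of adding the point $n^{1/d}x$ to $\tilde\cP_n$.

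\begin{proposition}\label{prop:criterion}
Suppose that
\begin{itemize}
	\item[\rm(i)] $K := \sup_n \sup_{x \in S} \Ex[|\xi^0_{n,x}|^p]^{2/p} < \infty$ for some $p > 2$;
	\item[\rm(ii)] for almost every $x \in S$ and every $s \in [0,1]$, $\xi^s_{n,x}$ converges in probability to a limit $\xi^s_x$.
\end{itemize}
Then \eqref{CLT} holds with $\sigma^2 = \int_0^1 \int_S \Ex[\xi^0_x \xi^s_x]\,f(x)\,dx\,ds$.
\end{proposition}

\begin{proof}
By (i) and \eqref{shift}, Lemma~\ref{lem:cov} applies to $H$ and $\tilde\cP_n$. Put $F_n = n^{-1/2}(H - \Ex[H(\tilde\cP_n)])$ and
\[
	Y_n = F_n(\tilde\cP_n), \qquad Y_{n,x} = F_n(\cP(f_{n,x})), \qquad \varphi_n(t) = \Ex[e^{itY_n}].
\]
Each $Y_{n,x}$ has the law of $Y_n$. We apply \eqref{cov} with $F = F_n$, first for $G = F_n$ and then for $G = ie^{itF_n}$. Substituting $y = n^{1/d}x$ and using \eqref{shift}, we obtain
\begin{align}
	\Var[Y_n] &= \int_0^1\!\!\int_S \Ex[\xi^0_{n,x}\xi^s_{n,x}]\,f(x)\,dx\,ds, \label{var}\\
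	\varphi_n'(t) = \Cov[Y_n, ie^{itY_n}] &= \int_0^1\!\!\int_S \Ex[U^s_{n,x}\,e^{itY_{n,x}}]\,f(x)\,dx\,ds, \label{der}
\end{align}
where
\[
	U^s_{n,x} = i\sqrt n\,\big(e^{it\xi^0_{n,x}/\sqrt n} - 1\big)\,\xi^s_{n,x}, \qquad |U^s_{n,x}| \le |t|\,|\xi^0_{n,x}\xi^s_{n,x}|.
\]

Fix $t$, and fix $x$ and $s$ as in (ii). By (i), the product $\xi^0_{n,x}\xi^s_{n,x}$ has $L^{p/2}$ norm at most $K$, so it is uniformly integrable. Hence (ii) gives
\begin{equation}\label{L1}
	\xi^0_{n,x}\xi^s_{n,x} \to \xi^0_x\xi^s_x \quad\text{and}\quad U^s_{n,x} \to -t\,\xi^0_x\xi^s_x \quad \text{in } L^1.
\end{equation}
The first limit, \eqref{var} and dominated convergence show that $\Var[Y_n] \to \sigma^2$.

Next, take $G_n = e^{itF_n}$ and $g_n = f_{n,x}$ in Lemma~\ref{lem:mixing}. Since $|D_yG_n| \le |t| n^{-1/2}|D_yH|$, it follows from (i) and \eqref{shift} that the integral in \eqref{influence} is at most
\[
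	\frac{t^2K}{n}\int_B f_{n,x}(y)\,dy = t^2K\int_{x + n^{-1/d}B} f(z)\,dz \to 0.
\]
So $\Cov[\xi^0_x\xi^s_x, e^{itY_{n,x}}] \to 0$. Together with the second limit in \eqref{L1}, this gives
\[
	\Ex[U^s_{n,x}\,e^{itY_{n,x}}] + t\,\Ex[\xi^0_x\xi^s_x]\,\varphi_n(t) \to 0.
\]
The left side has modulus at most $2K|t|$. Integrating it against $f(x)\,dx\,ds$ and using \eqref{der}, we find
\[
	r_n(t) := \varphi_n'(t) + \sigma^2 t\,\varphi_n(t) \to 0, \qquad |r_n(t)| \le 2K|t| \int f(x)\,dx.
\]
Therefore, by dominated convergence once more,
\[
	e^{\sigma^2t^2/2}\varphi_n(t) - 1 = \int_0^t e^{\sigma^2u^2/2}\,r_n(u)\,du \to 0,
\]
and L\'evy's continuity theorem gives $Y_n \dto \Normal(0,\sigma^2)$.
\end{proof}

\section{Central limit theorems}

\subsection{Homogeneous Poisson point processes}

Cubes are sets $y + [0,a)^d$. Following \cite{PY, Trinh}, call $H$ \emph{weakly stabilizing} on $\cP(\lambda)$ if $D_0H(\cP(\lambda)|_{V_n})$ converges almost surely to one and the same finite random variable $\Delta(\lambda)$ along every sequence of cubes $V_n \ni 0$ tending to $\R^d$. This limit is a function of the configuration $\cP(\lambda)$, and we write $\Delta^s(\lambda)$ for the same function evaluated at $\cP^s(\lambda)$.

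The next result is \cite[Theorem~3.1]{Trinh}, with an explicit variance.

\begin{theorem}\label{thm:homo}
Let $H$ be weakly stabilizing on $\cP(\lambda)$, and suppose that for some $p > 2$,
\begin{equation}\label{homo-moment}
	\sup_{W \ni 0 \text{ cube}} \Ex[|D_0H(\cP(\lambda)|_W)|^p] < \infty.
\end{equation}
Then \eqref{CLT} holds for $\tilde\cP_n = \cP(\lambda)|_{[0,n^{1/d})^d}$, as $n \to \infty$ through real values, with limiting variance
\begin{equation}\label{homo-variance}
	\hat\sigma^2(\lambda) = \lambda \int_0^1 \Ex[\Delta^0(\lambda)\Delta^s(\lambda)]\,ds.
\end{equation}
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:criterion} to $f = \lambda\one_{[0,1)^d}$. For $x \in [0,1)^d$, the process $\cP^s(f_{n,x})$ is the restriction of $\cP^s(\lambda)$ to the cube $n^{1/d}([0,1)^d - x)$, which contains $0$. So (i) follows from \eqref{homo-moment}. For $x \in (0,1)^d$ these cubes tend to $\R^d$, so (ii) holds with $\xi^s_x = \Delta^s(\lambda)$.
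\end{proof}

Conditioning on the points common to $\cP^0(\lambda)$ and $\cP^s(\lambda)$ turns \eqref{homo-variance} into the formula of \cite[Section~2.1]{CT}. For $\lambda = 0$ the process is empty, and $\hat\sigma^2(0) = 0$.

\subsection{Non-homogeneous Poisson point processes}

Let $B_r$ be the closed ball of radius $r$ about the origin. Call $H$ \emph{strongly stabilizing} on $\cP(\lambda)$ if there are finite random variables $\tau(\lambda)$ and $\Delta(\lambda)$ such that, with probability one,
\[
	D_0H\big(\cP(\lambda)|_{B_{\tau(\lambda)}} \cup \cA\big) = \Delta(\lambda) \quad\text{for every finite } \cA \subset \R^d \setminus B_{\tau(\lambda)}.
\]
Such a functional is weakly stabilizing, with the same $\Delta(\lambda)$. We regard $\tau(\lambda)$ also as a function of the configuration,\footnote{One may take the least integer $k$ that is a radius of stabilization. The configurations for which $k$ is not such a radius form an analytic set, so this choice is measurable for the completed law of $\cP(\lambda)$.} and write $\tau^s(\lambda)$ for its value at $\cP^s(\lambda)$.

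The \emph{Poisson bounded moments condition} asks that for some $p > 2$,
\begin{equation}\label{moment}
	M := \sup_n \sup_{y \in \R^d} \sup_{W \ni y \text{ cube}} \Ex[|D_yH(\tilde\cP_n|_W)|^p] < \infty.
\end{equation}

The main theorem follows. It contains \cite[Theorem~3.2]{Trinh}, where $f$ is bounded with compact support, strong stabilization is assumed for all $\lambda \in [0, \sup f]$, and the locally bounded moments condition is imposed in addition to \eqref{moment}.

\begin{theorem}\label{thm:main}
Let $f \ge 0$ be integrable. Suppose that $H$ is strongly stabilizing on $\cP(f(x))$ for almost every $x$ with $f(x) > 0$, and that \eqref{moment} holds. Then Theorem~{\rm\ref{thm:homo}} applies to $\lambda = f(x)$ for almost every such $x$, and as $n \to \infty$,
\[
	\frac{\Var[H(\tilde\cP_n)]}{n} \to \sigma^2 = \int \hat\sigma^2(f(x))\,dx, \qquad
	\frac{H(\tilde\cP_n) - \Ex[H(\tilde\cP_n)]}{\sqrt n} \dto \Normal(0, \sigma^2).
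\]
\end{theorem}

\begin{proof}
By \eqref{shift} and \eqref{moment}, for all $n$, all $x$ and all cubes $W \ni 0$,
\begin{equation}\label{moment-shifted}
	\Ex[|D_0H(\cP(f_{n,x})|_W)|^p] \le M.
\end{equation}
The process $\cP(f_{n,x})$ is almost surely finite. Letting $W$ increase to $\R^d$ and using Fatou's lemma, we obtain condition (i) of Proposition~\ref{prop:criterion}.

Let $x \in S$ be a Lebesgue point of $f$ such that $H$ is strongly stabilizing on $\cP(\lambda)$, where $\lambda = f(x)$. By the Lebesgue differentiation theorem, almost every $x \in S$ is of this kind. For every bounded Borel set $B$ and every $s$, \eqref{coupling} gives
\begin{equation}\label{local}
	\Prob\big(\cP^s(f_{n,x})|_B \ne \cP^s(\lambda)|_B\big) \le 3n\int_{x + n^{-1/d}B} |f(z) - f(x)|\,dz \to 0.
\end{equation}
If these two processes agree on $B_r$ and $\tau^s(\lambda) \le r$, then $\xi^s_{n,x} = \Delta^s(\lambda)$. Hence, for every $r$,
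\[
	\limsup_{n \to \infty} \Prob\big(\xi^s_{n,x} \ne \Delta^s(\lambda)\big) \le \Prob(\tau(\lambda) > r).
\]
The right side tends to zero as $r \to \infty$, so (ii) holds with $\xi^s_x = \Delta^s(f(x))$. The proposition now yields \eqref{CLT} with
\[
	\sigma^2 = \int_S f(x) \int_0^1 \Ex[\Delta^0(f(x))\,\Delta^s(f(x))]\,ds\,dx.
\]
Finally, \eqref{local} with $B = W$ and $s = 0$, the bound \eqref{moment-shifted} and Fatou's lemma give \eqref{homo-moment} for $\lambda = f(x)$. So Theorem~\ref{thm:homo} applies, and by \eqref{homo-variance} the last integrand over $S$ equals $\hat\sigma^2(f(x))$.
\end{proof}

\subsection{Binomial point processes}

For a bounded probability density $f$ with compact support, a CLT for binomial point processes is deduced in \cite[Section~3.3]{Trinh} from the Poisson result, under two further moment conditions, by the de-Poissonization technique of \cite[Section~2.5]{Penrose-book}. That deduction, like the application to Betti numbers in \cite[Section~4]{Trinh}, uses only the statement of the Poisson result. Both can therefore be based on Theorem~\ref{thm:main} without change, and we do not repeat them.

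\end{document}
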